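\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tl}{\tau_{\rm link}}
\DeclareMathOperator{\dev}{dev}

\title{Accelerated Distributed Optimization in Changing Networks:\\ Sum Convexity and Optimal Convergence Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how much acceleration survives when a network keeps changing while it solves an optimization problem. If the link weights of each agent change by at most $\lambda$ per round, the optimal averaging time is $\Theta(\sqrt\chi+\chi\lambda^{1/3})$, where $\chi$ is the condition number of the network. Optimization of strongly convex local costs with condition number $\kappa$ takes $\Theta(\sqrt\kappa\log(1/\epsilon))$ times as long. This connects the known optimal rates for fixed and for arbitrarily changing graphs. If instead a fraction $\nu$ of the agents of a complete graph is replaced in each round, the optimal time to halve the error is $\Theta(\sqrt\kappa+\kappa\nu^{1/3})$ for convex local costs, and $\Theta(\min\{\kappa,\sqrt\kappa+\kappa^{5/4}\nu^{1/2}\})$ when only their sum is convex. Nonconvex local costs therefore carry a polynomial price once agents come and go. All upper bounds rest on one theorem about a restarted Nesterov iteration. The lower bound for averaging holds for every algorithm, and those for optimization hold for zero-respecting algorithms.
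\end{abstract}

\section{Introduction}

A network of $N$ agents is to follow the minimizer $w_t^*\in\bR^n$ of
\begin{equation}\label{eq:prob}
F_t(w):=\frac1N\sum_{i=1}^N f_i^t(w),
\end{equation}
where $t$ counts communication rounds and only agent $i$ can evaluate $f_i^t$. Every $\nabla f_i^t$ is $L$-Lipschitz, every $F_t$ is $\alpha$-strongly convex, and $\kappa:=L/\alpha$. We speak of \emph{sum convexity} when nothing more is assumed, so that the local costs may be nonconvex. Links and agents may change in every round. We ask how fast they can change before acceleration is lost, and what the best rate is beyond that point.

The question comes from Lee and Shim (2021). Their proportional-integral coupling recovers the centralized heavy-ball rate under sum convexity, and one version needs no initialization, so that agents may join or leave. Their rate, however, describes a network that has stopped changing. See Heo et al.\ (2026) for a recent discrete-time form of this blended dynamics approach.

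For changing links, the two extremes are well understood. With strongly convex local costs, the optimal number of rounds is of order $\sqrt{\chi\kappa}\log(1/\epsilon)$ on fixed graphs (Scaman et al., 2017; Kovalev et al., 2020) and $\chi\sqrt\kappa\log(1/\epsilon)$ on arbitrarily changing ones (Kovalev et al., 2021). Under sum convexity, Ye et al.\ (2023) attain the first rate up to a logarithm. In between, Rogozin et al.\ (2020) keep acceleration when the graph changes only in rare rounds. Metelev et al.\ (2023, 2024) ask whether consensus can be accelerated on slowly changing networks. They show that a few edge changes per round can prevent it, and that a persistent connected subgraph permits it.

For changing agents, convergence and tracking guarantees are given by Hendrickx and Rabbat (2020) and Hsieh et al.\ (2021), and performance limits for averaging by Monnoyer de Galland and Hendrickx (2023). In time-varying optimization, Madden et al.\ (2021) accelerate tracking by evaluating outdated costs, which is impossible once their owners have left. If the cost may change arbitrarily about a fixed minimizer, gradient descent is optimal (cf.\ Guille-Escuret et al., 2022). To our knowledge, the optimal rate as a function of the speed of change was not known for links or for agents.

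We obtain matching upper and lower bounds for both.
\begin{itemize}
\item When link weights change at speed $\lambda$, the optimal network factor is $\sqrt\chi+\chi\lambda^{1/3}$. The algorithm is a linear neighbor-to-neighbor iteration and needs no persistent connected subgraph.
\item When a fraction $\nu$ of the agents is replaced per round and information needs $d$ rounds to cross the network, full acceleration is possible exactly when $\nu d=O(\kappa^{-3/2})$.
\item Beyond this threshold, the rate degrades as $(\nu d)^{1/3}$ for convex local costs and as $(\nu d)^{1/2}$ under sum convexity. In the latter case no acceleration remains at $\nu d=\kappa^{-1/2}$, even if the newcomers never move the minimizer.
\item An initialization-free algorithm handles changing links, changing agents and sum convexity together, at a rate that is optimal up to logarithmic factors.
\end{itemize}

Section \ref{sec:gen} proves the general theorem. Section \ref{sec:opt} derives the distributed algorithms and proves their optimality. Examples and conclusions follow in Sections \ref{sec:ex} and \ref{sec:con}.

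The Euclidean norm is $|\cdot|$, and a function is $\beta$-smooth if its gradient is $\beta$-Lipschitz. The letters $c$ and $C$ denote positive absolute constants that may vary from line to line. For vectors $v_1,\dots,v_N$ with mean $\bar v$, their disagreement is $\dev(v):=(\frac1N\sum_i|v_i-\bar v|^2)^{1/2}$.

\section{Restarted Nesterov Iteration with a Changing Cost}\label{sec:gen}

Fix a window length $T\ge1$. Let $a_k=k/(18L)$, $A_k=a_1+\dots+a_k$ and $A_0=0$. Starting from $x_0=z_0=w$, compute for $k=1,\dots,T$
\begin{equation}\label{eq:alg}
y_k=\frac{A_{k-1}x_{k-1}+a_kz_{k-1}}{A_k},\quad
z_k=z_{k-1}-a_kg_k,\quad
x_k=\frac{A_{k-1}x_{k-1}+a_kz_k}{A_k},
\end{equation}
and then restart from
\begin{equation}\label{eq:restart}
w^+=\frac1{T+1}\sum_{k=0}^Tz_k .
\end{equation}
Iteration \eqref{eq:alg} is Nesterov's method in the form given by Tseng (2008). Here $g_k=\nabla F_k(y_k)+\eta_k$, where the cost $F_k$ changes with $k$ and the errors satisfy $|\eta_k|\le\eta$.

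\begin{ass}\label{as:gen}
The functions $F_1,\dots,F_T$ are $\alpha$-strongly convex and $L$-smooth, with a common minimizer $w^\circ$ and $F_k(w^\circ)=0$. They can be written as $F_k=G+E_k$, where $E_k$ is $\beta$-smooth and
\begin{equation}\label{eq:dom}
|\nabla E_k(x)|^2\le2\beta F_k(x)\quad\text{for all }x.
\end{equation}
\end{ass}

\begin{rmk}\label{rm:beta}
Suppose that $E_k$ is $\beta_0$-smooth and $\nabla E_k(w^\circ)=0$. If $E_k$ is convex and $0\le E_k\le F_k$, then $|\nabla E_k|^2\le2\beta_0E_k$, so we may take $\beta=\beta_0$. In general $|\nabla E_k(x)|^2\le\beta_0^2|x-w^\circ|^2\le2(\beta_0^2/\alpha)F_k(x)$, so we may take $\beta=\max\{\beta_0,\beta_0^2/\alpha\}$. These two cases produce the exponents $1/3$ and $1/2$. The persistent part $G$ is never identified by the algorithm and need not be strongly convex.
\end{rmk}

\begin{thm}\label{th:gen}
Let Assumption \ref{as:gen} hold, let $T^2\max\{\alpha,\beta\}\le L$, and put $\omega:=T(T+2)/(864\kappa)$. Then
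\begin{equation}\label{eq:main}
(1+\omega)|w^+-w^\circ|^2\le|w-w^\circ|^2+32\,\omega\,\eta^2/\alpha^2 .
\end{equation}
Moreover, each $|z_k-w^\circ|^2$ is at most $2(T+1)$ times the right-hand side.
\end{thm}

\begin{proof}
Normalize $L=1$ and $w^\circ=0$. Let $l_k\le F_k$ be the linearization of $F_k$ at $y_k$. Since $x_k-y_k=a_k(z_k-z_{k-1})/A_k$ and $a_k^2\le A_k$, smoothness gives
\[
A_kF_k(x_k)\le A_{k-1}F_k(x_{k-1})+a_kl_k(z_k)+\tfrac12|z_k-z_{k-1}|^2 .
\]
We have $l_k(z_k)\le\langle g_k-\eta_k,z_k\rangle$ because $l_k(0)\le0$. Also $2a_k\langle g_k,z_k\rangle=|z_{k-1}|^2-|z_k|^2-|z_k-z_{k-1}|^2$. Summing up to any $r\le T$ yields
\begin{equation}\label{eq:sum}
\tfrac12\bigl(|z_r|^2-|w|^2\bigr)+\sum_{k\le r}\bigl[A_kF_k(x_k)-A_{k-1}F_k(x_{k-1})\bigr]\le\eta\sum_{k\le r}a_k|z_k| .
\end{equation}

The sum on the left would telescope for a fixed cost. To bound it in general, note that $x_k$ is the weighted mean of $z_1,\dots,z_k$, and let $V_k:=\sum_{s\le k}a_s|z_s-x_k|^2$. Then
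\[
V_k-V_{k-1}=A_{k-1}|x_{k-1}-x_k|^2+a_k|z_k-x_k|^2 .
\]
Expand $E_k(x_{k-1})$ and $E_k(z_k)$ about $x_k$. The linear terms cancel in the weighted sum, which leaves
\[
A_kE_k(x_k)-A_{k-1}E_k(x_{k-1})\ge a_kE_k(z_k)-\tfrac\beta2(V_k-V_{k-1}).
\]
Next, expand $E_k(z_k)$ about $x_r$. By \eqref{eq:dom} and Young's inequality,
\[
E_k(z_k)\ge E_k(x_r)-\tfrac12F_k(x_r)-\tfrac32\beta|z_k-x_r|^2 .
\]
The terms involving $G$ telescope to $A_rG(x_r)$. Hence the sum on the left of \eqref{eq:sum} is at least
\[
\tfrac12\sum_{k\le r}a_kF_k(x_r)-2\beta V_r\ge\tfrac\alpha4A_r|x_r|^2-2\beta V_r .
\]
The right-hand side of \eqref{eq:sum} is at most $\frac\alpha8(A_r|x_r|^2+V_r)+2A_r\eta^2/\alpha$. Therefore
\[
|z_r|^2\le|w|^2-\tfrac\alpha4A_r|x_r|^2+(4\beta+\tfrac\alpha4)V_r+4A_r\eta^2/\alpha .
\]

Let $\Sigma:=\sum_{k=0}^T|z_k-w^+|^2$. We have $|x_r|^2\ge\frac12|w^+|^2-|x_r-w^+|^2$ and
\[
V_r+A_r|x_r-w^+|^2=\sum_{k\le r}a_k|z_k-w^+|^2\le a_T\Sigma .
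\]
The condition on $T$ gives $(4\beta+\frac\alpha4)a_T\le\frac1{4T}\le\frac1{2(T+1)}$. Thus, for $r=0,\dots,T$,
\[
|z_r|^2\le|w|^2-\tfrac\alpha8A_r|w^+|^2+\frac{\Sigma}{2(T+1)}+4A_r\eta^2/\alpha .
\]
Now average over $r$. The mean of $|z_r|^2$ is $|w^+|^2+\Sigma/(T+1)$, and the mean of $\alpha A_r/8$ is $\omega$. We obtain
\[
(1+\omega)|w^+|^2+\frac{\Sigma}{2(T+1)}\le|w|^2+32\,\omega\,\eta^2/\alpha^2 .
\]
Both claims follow, the second from $\sum_k|z_k|^2=(T+1)|w^+|^2+\Sigma$.
\end{proof}

\section{Distributed Algorithms and Their Optimality}\label{sec:opt}

In one round, each agent may evaluate its current gradient any finite number of times, and then exchanges messages with its current neighbors.

An algorithm is \emph{zero-respecting} (Carmon et al., 2020) if each agent queries and outputs only vectors supported on the coordinates it knows. Initially it knows none. It learns the support of each gradient it evaluates, and after each round it learns all coordinates known to its neighbors. Randomization and unlimited messages are allowed. This class contains the linear-span methods for which the lower bounds of Scaman et al.\ (2017) and Kovalev et al.\ (2021) are stated.

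A network, fixed or changing, has \emph{width} $d\ge1$ if it contains disjoint sets $\cA$ and $\cB$, each of at least $N/5$ agents, such that for every $r\ge8$ a message needs at least $rd$ rounds to cross between them $r$ times in succession. For complete graphs, stars, paths, cycles and square grids, the width is of the order of the diameter.

All our hard instances are built from paths with $3T$ nodes. We call the first $T$ nodes the \emph{head} and the last $T$ nodes the \emph{tail}. For $y\in\bR^{3T}$ and $a,b\in\bR$, let
\[
q=\sum_{k<3T}(y_{k+1}-y_k)^2,\quad s^-=\frac1{T^2}\sum_{k\le T}(y_k-a)^2,\quad s^+=\frac1{T^2}\sum_{k>2T}(y_k-b)^2 .
\]
We think of $s^-$ and $s^+$ as weak springs that tie the head to the anchor $a$ and the tail to the anchor $b$. Some head node has $(y_k-a)^2\le Ts^-$, and some tail node has $(y_k-b)^2\le Ts^+$. The Cauchy--Schwarz inequality along the path then gives
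\begin{equation}\label{eq:path}
\begin{gathered}
\sum_k(y_k-a)^2\le12T^2(q+s^-),\qquad\sum_k(y_k-b)^2\le12T^2(q+s^+),\\
(a-b)^2\le5T(q+s^-+s^+).
\end{gathered}
\end{equation}

\subsection{Changing Links}

\begin{ass}\label{as:link}
The links of round $t$ carry symmetric weights $c_{ij}(t)>0$, and $c_{ij}(t)=0$ for all other pairs. The second smallest eigenvalue of the Laplacian $\mathfrak L_t$ is at least $1/\chi$, where $\chi\ge1$. For some $\lambda\in[0,1]$ and all $i,t$,
\[
\sum_jc_{ij}(t)\le1,\qquad\sum_j|c_{ij}(t+1)-c_{ij}(t)|\le\lambda .
\]
\end{ass}

For example, if degrees are at most $\Delta$ and each agent gains or loses at most $k$ neighbors per round, the weights $1/\Delta$ give $\lambda=k/\Delta$. Define
\[
\tl:=\sqrt\chi+\chi\lambda^{1/3}.
\]

\begin{thm}\label{th:link}
Let Assumption \ref{as:link} hold.
\begin{itemize}
\item[(a)] A linear iteration that sends one vector per round preserves the average and reduces the disagreement by a factor $\epsilon\le1/2$ in $O(\tl\log(1/\epsilon))$ rounds.
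\item[(b)] For every $\chi\ge1200$ and $\lambda\in[0,1]$, there is a network of width at least $c\,\tl$ on which no algorithm reduces the root-mean-square error of averaging by a factor of $5$ in fewer than $c\,\tl$ rounds.
\item[(c)] If the local costs are fixed and each is $\alpha$-strongly convex, then $O(\tl\sqrt\kappa\log(1/\epsilon))$ rounds suffice for accuracy $\epsilon$ in \eqref{eq:prob}. On the network in (b), zero-respecting algorithms need $c\,\tl\sqrt\kappa\log(1/\epsilon)$ rounds for relative accuracy $\epsilon\le c$, whenever $\kappa\ge2$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Each agent runs \eqref{eq:alg}--\eqref{eq:restart} on its own vector, with $L=2$,
\[
g_{i,k}=\sum_jc_{ij}(y_{i,k}-y_{j,k}),\qquad T=\lfloor\min\{\sqrt\chi,\lambda^{-1/3}\}\rfloor ,
\]
using the weights of the current round. The average is preserved. On the subspace of zero average, this is the iteration for the Laplacian energies $F_k(x)=\frac12x^\top\mathfrak L_kx$, with $\alpha=1/\chi$.

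Let $G$ be the energy in which each link has its smallest weight over the window. Then $E_k=F_k-G$ is the energy of a graph with weighted degrees at most $\lambda T$. By Remark \ref{rm:beta}, Theorem \ref{th:gen} applies with $\beta=2\lambda T$ and $\eta=0$. The disagreement is halved after $O(\chi/T^2)$ windows, that is, after $O(\chi/T)=O(\tl)$ rounds.

(b) Take $K$ paths of $3T$ nodes, $T\ge2$, with edge weights $1/4$. Add two cliques $\cA$ and $\cB$ of $KT$ nodes each, with edge weights $1/(2KT)$. Thus $N=5KT$. To \emph{attach} a head to $\cA$, or a tail to $\cB$, means to join all pairs of their nodes with weight $1/(4KT^3)$. In stage $j\in\{1,\dots,K\}$, the heads of paths $i\le j$ are attached to $\cA$ and the tails of paths $i\ge j$ to $\cB$. All weighted degrees are at most $1$.

To bound the spectral gap, fix a stage and a vector $x$. Let $\cE=x^\top\mathfrak Lx$, and let $a,b$ be the means of $x$ on $\cA,\cB$. By Jensen's inequality, $4\cE$ is at least
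\[
2\sum_{\cA}(x_u-a)^2+2\sum_{\cB}(x_u-b)^2
\]
plus the terms $q$ of all paths and the terms $s^\pm$ of all attached ends. Each path is attached to some clique. By \eqref{eq:path}, the squared distances of all nodes to their respective clique means sum to at most $48T^2\cE$. Path $j$ is attached to both cliques, so $(a-b)^2\le20T\cE$. Hence
\[
\sum_u(x_u-a)^2\le96T^2\cE+40NT\cE\le300KT^2\cE .
\]
The spectral gap is therefore at least $1/(300KT^2)$, in every stage and in every convex combination of stages.

A \emph{forward pass} consists of $K$ phases of $\ell=\lfloor T/2\rfloor$ rounds. In phase $j$, the weights move linearly from stage $j$ to stage $\min\{j+1,K\}$. The weights at any node change by at most $1/(4T^2\ell)\le T^{-3}$ per round. We alternate forward passes with their time reversals.

No message goes from $\cA$ to $\cB$ within one forward pass. It would have to enter some path $i$ in phase $i-1$ or later, and leave it in phase $i$ or earlier. That allows at most $2\ell\le T$ rounds for more than $T$ hops. By symmetry, no message goes from $\cB$ to $\cA$ within one reversed pass. So at most two successive crossings end in any pass, and $r\ge8$ crossings take at least $(r/2-2)K\ell\ge rK\ell/4$ rounds. The width is thus at least $\max\{1,K\ell/4\}$.

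Choose $T=\max\{2,\lceil\lambda^{-1/3}\rceil\}$ and $K=\lfloor\chi/(300T^2)\rfloor$. If this gives $K=0$, or if $\lambda=0$, use the fixed graph with $K=1$ and $T=\lfloor\sqrt{\chi/300}\rfloor$ instead. In both cases Assumption \ref{as:link} holds and $K\ell\ge c\,\tl$.

Finally, give all agents in $\cA$ the same input $\pm1$ and all others $0$. The initial mean-square error is $4/25$. During the first pass, $\cB$ cannot tell whether the average is $1/5$ or $-1/5$. For one of the signs, the mean-square error over all agents is at least $1/125$, which exceeds $(4/25)/5^2$.

(c) We use the following result of Kovalev et al.\ (2021). Suppose that matrices $W_k$, not necessarily symmetric, have zero row and column sums and satisfy $|x-W_kx|^2\le(1-1/\chi_0)|x|^2$ whenever $\sum_ix_i=0$. Then, for $\alpha$-strongly convex and $L$-smooth local costs, their method ADOM+ reaches accuracy $\epsilon$ in $O(\chi_0\sqrt\kappa\log(1/\epsilon))$ iterations. Iteration $k$ applies $W_k$ to a bounded number of vectors. Take $W_k=I-\Phi_k$, where $\Phi_k$ is a run of (a) that halves the disagreement. Then $\chi_0=4/3$, and the upper bound follows.

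For the lower bound, we split the chain of Nesterov (2004) on $\ell^2$ as in Arjevani and Shamir (2015) and Scaman et al.\ (2017). Every agent holds $\frac\alpha2|w|^2$. With $w_0:=1$, agents in $\cA$ add $\frac{L-\alpha}4(w_k-w_{k+1})^2$ for all even $k\ge0$, and agents in $\cB$ add these terms for all odd $k$. The minimizer is $w_k^*=\theta^k$, where $\theta<1$ and $\theta+1/\theta=2+10/(\kappa-1)$. Thus $\log(1/\theta)\le\sqrt{10/(\kappa-1)}$. Learning coordinate $r+1$ requires $r$ crossings, and until then the relative error is at least $\theta^r$. The width bound in (b) completes the proof.
\end{proof}

\begin{rmk}
Rewiring the graph ahead of the information is the idea behind the lower bounds of Kovalev et al.\ (2021) and Metelev et al.\ (2023). The new point is that a path can be connected or disconnected by changing each node's weights by only $T^{-2}$, and that $T$ rounds are available for doing so.
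\end{rmk}

\subsection{Changing Agents}

\begin{ass}\label{as:open}
Between consecutive rounds, at most $m\ge1$ agents are replaced, and $\nu:=m/N$. A newcomer brings its own cost, and takes over the position and the stored vectors of its predecessor. Moreover, $|\nabla F_{t+1}(w_t^*)|\le\delta$ for all $t$.
\end{ass}

The last condition implies $|w_{t+1}^*-w_t^*|\le\delta/\alpha$. For $H\ge1$, define
\begin{equation}\label{eq:tau}
\tau(H):=H\cdot\begin{cases}
\min\{\kappa,\ \sqrt\kappa+\kappa(\nu H)^{1/3}\}&\text{for convex local costs},\\
\min\{\kappa,\ \sqrt\kappa+\kappa^{5/4}(\nu H)^{1/2}\}&\text{under sum convexity}.
\end{cases}
\end{equation}
We run \eqref{eq:alg}--\eqref{eq:restart} with one iteration every $H$ rounds. The window length is
\[
T=\max\{1,\lfloor\min\{\sqrt\kappa,T_0\}\rfloor\},
\]
where $T_0=(\nu H)^{-1/3}$ for convex local costs and $T_0=(\nu^2H^2\kappa)^{-1/4}$ under sum convexity. Then $H\kappa/T$ and $\tau(H)$ agree up to a constant factor. Each agent outputs its latest restart point. There are two implementations.

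In the \emph{tree version}, the graph is fixed and has diameter $D$. A root broadcasts $y_k$, all agents evaluate their gradients in the same round, and the sum is collected along a spanning tree. Thus $H=2D$.

In the \emph{gossip version}, the links obey Assumption \ref{as:link}. Each agent runs its own copy of \eqref{eq:alg}--\eqref{eq:restart} with its local gradient, from an arbitrary initial vector. After each update of $z$, the agents apply Theorem \ref{th:link}(a) to $z$ with accuracy $\rho$. Thus $H=O(\tl\log(1/\rho))$. This version is initialization-free, apart from a common round counter.

\begin{thm}\label{th:open}
Let Assumption \ref{as:open} hold, and let $\tau=\tau(H)$. Denote by $e(t)$ the root-mean-square distance of the outputs from $w_t^*$.
\begin{itemize}
\item[(a)] In the tree version, started from a common point,
\[
e(t)\le C\exp\Bigl(-\frac{t}{C\tau}\Bigr)e(0)+C\,\frac{\tau\delta}{\alpha}.
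\]
\item[(b)] In the gossip version, if $\rho\le c\kappa^{-3}$ and $|\nabla f_i^t(w_t^*)|\le\zeta$ for all $i,t$, then
\[
e(t)\le C\kappa\exp\Bigl(-\frac{t}{C\tau}\Bigr)e(0)+C\,\frac{\tau\delta+\rho\kappa^2\zeta}{\alpha}.
\]
\end{itemize}
\end{thm}

\begin{proof}
(a) Consider a window with evaluation rounds $t_1,\dots,t_T$, and let $w^\circ=w^*_{t_1}$. Subtract from every local cost its linearization at $w^\circ$. The resulting averages have the common minimizer $w^\circ$ and minimum value $0$, and the algorithm receives their gradients with errors $\eta_k=\nabla F_{t_k}(w^\circ)$.

Let $G$ collect the agents who stay throughout the window, and let $E_k$ collect the others. Then $\nabla E_k(w^\circ)=0$, and $E_k$ is $\beta_0$-smooth with $\beta_0=\nu H(T-1)L$. If the local costs are convex, then $G\ge0$ and $E_k$ is convex and nonnegative. By Remark \ref{rm:beta} and the choice of $T$, Theorem \ref{th:gen} applies in both cases. In both cases we also have $\beta_0T^2\le L$.

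The difference $F_{t+1}-F_t$ is $2\nu L$-smooth, and its gradient at $w_t^*$ has norm at most $\delta$. Put $h=H(T-1)$. Since $|w_t^*-w^\circ|\le h\delta/\alpha$ for $t_1\le t\le t_T$,
\[
|\eta_k|\le h\delta(1+2\nu\kappa h)\le3H\kappa\delta/T\le C\tau\delta .
\]

Let $e=|w-w^\circ|$, and let $e^+$ be the same quantity for the next window. Between windows, $w^\circ$ moves by at most $TH\delta/\alpha\le C\omega\tau\delta/\alpha$. Combine \eqref{eq:main} with the inequality $(u+v)^2\le(1+\omega/2)u^2+(1+2/\omega)v^2$. This gives
\begin{equation}\label{eq:rec}
(e^+)^2\le(1-\omega/4)e^2+C\omega(\tau\delta/\alpha)^2 .
\end{equation}
A window lasts $TH$ rounds and $\omega/(TH)\ge c/\tau$, so (a) follows. The motion of the minimizer within a window is absorbed in the last term.

(b) The means of the agents' variables follow \eqref{eq:alg}--\eqref{eq:restart}, and $e$ now refers to the mean. Let $\Delta=\dev(w)$ and $\Delta'=\max_{k\ge1}\dev(z_k)$. Each $y_k$ is a convex combination of $z_0,\dots,z_{k-1}$, so the gradient error grows by at most $L(\Delta+\Delta')$. Hence \eqref{eq:rec} holds with the additional term $C\omega\kappa^2(\Delta+\Delta')^2$.

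By the last claim of Theorem \ref{th:gen}, all $\bar z_k$ and $\bar y_k$ lie within
\[
C\sqrt T\bigl(e+\tau\delta/\alpha+\kappa(\Delta+\Delta')\bigr)
\]
of $w^\circ$. The local gradients have root-mean-square norm at most $\zeta+L\dev(y_k)+L|\bar y_k-w^*_{t_k}|$. Since $a_k\le T/L$ and $T\le\sqrt\kappa$, it follows that
\[
\Delta'\le C\rho\kappa^2\bigl(\Delta+\Delta'+e+\tau\delta/\alpha+\zeta/L\bigr).
\]
For $\rho\le c\kappa^{-3}$, the term $\Delta'$ on the right can be absorbed.

By \eqref{eq:restart}, the next disagreement satisfies $\Delta^+\le\Delta/2+\Delta'$, so $(\Delta^+)^2\le\Delta^2/2+2\Delta'^2$. Let $V=e^2+C_2\omega\kappa^2\Delta^2$, with a sufficiently large absolute constant $C_2$. Then
\[
V^+\le(1-\omega/4)V+C\omega\bigl[(\tau\delta/\alpha)^2+\kappa^2\Delta'^2\bigr].
\]
Inserting the bound on $\Delta'$, with $\rho\kappa^3$ small enough, gives
\[
V^+\le(1-\omega/8)V+C\omega\bigl[(\tau\delta/\alpha)^2+(\rho\kappa^2\zeta/\alpha)^2\bigr].
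\]
Since $c(e^2+\Delta^2)\le V\le C\kappa^2(e^2+\Delta^2)$, this proves (b).
\end{proof}

\subsection{Lower Bounds for Changing Agents}

We now show that \eqref{eq:tau} cannot be improved, even when the minimizer never moves.

\begin{thm}\label{th:low}
Consider any network of width $d$. Let $5\le m\le N$, and let $\kappa$ exceed a sufficiently large absolute constant. In each of the two cases of \eqref{eq:tau}, there are local costs that satisfy Assumption \ref{as:open} with $\delta=0$ and have a constant minimizer $w^*\ne0$, such that every output $\hat w$ of every zero-respecting algorithm during the first $c\,\tau(d)$ rounds satisfies
\[
|\hat w-w^*|\ge|w^*|/2 .
\]
\end{thm}

The idea is to hide one coordinate $\xi$ behind many paths. The algorithm is shown the heads one after another, and each tail is cut off from $\xi$ just before the algorithm reaches it. With convex costs, we do this by switching springs on and off. Under sum convexity, it suffices to move their anchors, which is a much smaller change. The next lemma lets us make these changes by replacing few agents.

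\begin{lem}\label{lm:bal}
Let $J\ge2$, and let $e_1,\dots,e_R$ be orthonormal. Start from $u_1=\dots=u_J=0$. For $r=1,\dots,R$, one can modify only two of these vectors so that they all lie in the span of $e_1,\dots,e_r$, their sum is $e_1+\dots+e_r$, and each has norm at most $\varrho:=1+2\sqrt R/(J-1)$.
\end{lem}

\begin{proof}
Before step $r$, the sum of the vectors has norm at most $\sqrt R$. So some $h\ne1$ has $\langle u_1,u_h\rangle\le\varrho\sqrt R/(J-1)\le\varrho^2/2$. Replace both $u_1$ and $u_h$ by $(u_1+u_h+e_r)/2$. Its squared norm is at most $(3\varrho^2+1)/4\le\varrho^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
\emph{Step 1: common setting.} Let $T\ge8$. The variable is $w=(\xi,y_1,\dots,y_K)$, with $\xi\in\bR$ and $y_i\in\bR^{3T}$. We use the norm
\[
|w|^2=\xi^2+\frac1{KT}\sum_i|y_i|^2 ,
\]
which becomes the standard one after rescaling the coordinates. The minimizer will be the all-ones vector, whose norm is $2$. It thus suffices to keep $\xi$ unknown.

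Let $Q(w)=\frac1{KT}\sum_iq(y_i)$. Give its terms with odd $k$ to the agents in $\cA$, multiplied by $N/|\cA|\le5$. Give those with even $k$ to $\cB$ in the same way. No other term will couple two coordinates of a path in a way that reveals a new one. Therefore:

\medskip
\noindent$(*)$ \emph{If a path is entered only through its head, then its tail remains unknown during the $Td$ rounds that begin when the head is first revealed.}
\medskip

\noindent Indeed, reaching the tail requires $T$ crossings between $\cA$ and $\cB$.

For a set $I$ of path coordinates and an anchor $a$, let
\[
\sigma_I(a)=\frac1{KT}\sum_{k\in I}(y_k-a)^2 .
\]
Write $I_i^-$ and $I_i^+$ for the head and the tail of path $i$.

Strong convexity will follow from one estimate. Let $\dot w$ be a direction. Suppose that each $\cE_i$ is the sum of $q(\dot y_i)$ and one or both of $s^\pm$, evaluated at $\dot y_i$ with anchors of size at most $8|\dot\xi|$. Suppose also that some $\cE_i$ contains both springs, with anchors $0$ and $\dot\xi$. By \eqref{eq:path}, $\dot\xi^2\le5T\sum_i\cE_i$ and $|\dot y_i|^2\le24T^2\cE_i+384T\dot\xi^2$. Hence
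\begin{equation}\label{eq:sc}
\frac1{2KT}\sum_i\cE_i\ge\frac{|\dot w|^2}{4000KT^2}.
\end{equation}
In both constructions, the local costs will be $C$-smooth and the averages $1/(4000KT^2)$-strongly convex. After scaling, such an instance is admissible if $KT^2\le c_1\kappa$, for an absolute constant $c_1>0$.

\medskip
\emph{Step 2: convex local costs.} For $j=1,\dots,K$, let
\[
S_j=\sum_{i\le j}\sigma_{I_i^-}(1)+\sum_{i\ge j}\sigma_{I_i^+}(\xi),\qquad F^{(j)}=Q+T^{-2}S_j .
\]
Each $S_j$ is convex and $C$-smooth. Each $F^{(j)}$ is minimized at the all-ones vector and is strongly convex by \eqref{eq:sc}. In stage $j$, a fixed batch of $B=\lceil N/T^2\rceil$ positions holds $\frac N{BT^2}S_j$ in addition to its share of $Q$.

Phase $j=1,\dots,K$ lasts $\ell=\lfloor Td/2\rfloor$ rounds. During it, the agents of the batch are replaced by agents of stage $\min\{j+1,K\}$. The average is always a convex combination of two consecutive $F^{(j)}$. The replacement takes $\lceil B/m\rceil\le2+1/(\nu T^2)$ rounds, which is at most $\ell$ for
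\[
T=\lceil C\max\{1,(\nu d)^{-1/3}\}\rceil .
\]

As long as $\xi$ is unknown, path $i$ is entered only through its head, and not before phase $i-1$. After phase $i$, no agent couples its tail to $\xi$. Since $2\ell\le Td$, property $(*)$ shows that $\xi$ stays unknown for $K\ell$ rounds. With $K=\lfloor c_1\kappa/T^2\rfloor\ge1$, this is at least $c\,d\kappa/T$.

The fixed instance with $K=1$ and $T=\lfloor\sqrt{c_1\kappa}\rfloor$ gives the bound $c\,d\sqrt\kappa$. This also covers the case $\lfloor c_1\kappa/T^2\rfloor=0$, in which $\kappa/T\le C\sqrt\kappa$. The larger of the two bounds is $c\,\tau(d)$.

\medskip
\emph{Step 3: the averages under sum convexity.} Now all springs are always present, and each anchor passes through the values $\xi$, $\xi^2$ and $1$ in this order. The middle value has zero slope at $\xi=0$. It therefore cuts the visible link to $\xi$ without revealing the coordinates of the spring.

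Let $M=25000$, $K\ge2M$ and $T\ge M$. For $p=1-M,\dots,K$, let $I_p=I^-_{p+M}\cup I_p^+$, omitting ends that do not exist. These at most $2K$ sets partition all heads and tails. With $\mu(\xi)=1+\xi^2/256$, define for $j=1,\dots,K-M+1$
\[
S_j=\mu(\xi)\Bigl[\sum_{p<j}\sigma_{I_p}(1)+\sigma_{I_j}(\xi^2)+\sum_{p>j}\sigma_{I_p}(\xi)\Bigr].
\]
Expanding the squares gives $S_j=\Theta+\sum_{p<j}U_p^0+U_j^2+\sum_{p>j}U_p^1$, where
\[
\Theta=\mu(\xi)\sum_p\sigma_{I_p}(0),\qquad U_p^r=\frac{\mu(\xi)}{KT}\sum_{k\in I_p}(\xi^{2r}-2y_k\xi^r),\quad r=0,1,2 .
\]

Let $\phi=\phi(|w|)$ be a fixed smooth cutoff, equal to $1$ for $|w|\le4$ and to $0$ for $|w|\ge5$. For any coefficient vector $u$, we have $\sum_pu_pU_p^r=\mu(\xi)(a\xi^{2r}-2\xi^rl(w))$. By the Cauchy--Schwarz inequality, the number $a$ and the linear functional $l$ both have norm at most $C|u|/\sqrt K$. Thus
\begin{equation}\label{eq:small}
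\phi\sum_pu_pU_p^r\quad\text{is }\ \bigl(C|u|/\sqrt K\bigr)\text{-smooth}.
\end{equation}
In particular, all $\phi S_j$ are $(C_1-1)$-smooth for an absolute constant $C_1$. Set
\[
F^{(j)}=Q+T^{-2}\bigl[\phi S_j+C_1(|w|-2)_+^2\bigr].
\]
Its gradient vanishes at the all-ones vector. For $|w|\ge4$, the Hessian of the last term in brackets is at least $C_1I$, so the Hessian of $F^{(j)}$ is at least $T^{-2}I$.

For $|w|\le4$, that last term is convex and $\phi=1$, so it remains to treat $Q+T^{-2}S_j$. Consider one term $\mu(\xi)z^2$, where $z=y_k-\xi^r$. Its second derivative in a direction $\dot w$ is
\[
2\mu\dot z^2+4\mu'z\dot z\dot\xi+\mu''z^2\dot\xi^2-4\mu z\dot\xi^2\,\mathbf 1_{r=2}.
\]
For $|\xi|\le4$, we have $1\le\mu\le17/16$ and $\mu''-4\mu'^2/\mu\ge1/256$. Completing squares, this second derivative is at least
\[
\dot z^2+\Bigl(\frac{z^2}{256}-4\mu|z|\,\mathbf 1_{r=2}\Bigr)\dot\xi^2\ \ge\ \dot z^2-1156\,\dot\xi^2\,\mathbf 1_{r=2}.
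\]
At most $2T$ coordinates have $r=2$. The second derivative of $Q+T^{-2}S_j$ is therefore at least
\[
\frac1{KT}\Bigl(\sum_i\cE_i-\frac{2312}T\dot\xi^2\Bigr),
\]
where each $\cE_i$ contains both springs, with anchors in $\{0,\dot\xi,2\xi\dot\xi\}$.

The $M-1$ paths $i=j+1,\dots,j+M-1$ have head anchor $0$ and tail anchor $\dot\xi$. By \eqref{eq:path}, each of them has $\cE_i\ge\dot\xi^2/(5T)$. Since $(M-1)/10\ge2312$, half of $\sum_i\cE_i$ absorbs the negative term. By \eqref{eq:sc}, $F^{(j)}$ is $1/(4000KT^2)$-strongly convex on the whole space.

\medskip
\emph{Step 4: the local costs under sum convexity.} Every agent holds its share of $Q$ and the fixed term $T^{-2}[\phi\Theta+C_1(|w|-2)_+^2]$. Put
\[
B=\lceil N/(T^2\sqrt K)\rceil\le N/5,\qquad J=\lfloor(N-B)/(2B)\rfloor\ge2 ,
\]
and form $2J+1$ disjoint batches of $B$ positions. Each agent of a batch also holds a term $\frac N{BT^2}\phi\sum_pu_pU_p^r$. In stage $j$, these terms are assigned as follows.
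\begin{itemize}
\item One batch holds the single term $U_j^2$.
\item $J$ batches hold the terms $U_p^0$ with $p<j$. Their coefficient vectors $u$ come from Lemma \ref{lm:bal}, applied in increasing order of $p$.
\item $J$ batches hold the terms $U_p^1$ with $p>j$. Their coefficient vectors come from Lemma \ref{lm:bal}, applied in decreasing order of $p$. As $j$ grows, the steps of the lemma are undone one at a time.
\end{itemize}
The average cost is $F^{(j)}$. Since $|u|\le1+2\sqrt{2K}/(J-1)$ and $B(J-1)\ge N/7$, estimate \eqref{eq:small} shows that every local cost is $C$-smooth.

Only five batches differ between stages $j$ and $j+1$. In phase $j=1,\dots,K-M$, we replace their agents five at a time, one from each batch. The average is then always a convex combination of $F^{(j)}$ and $F^{(j+1)}$. The number of rounds needed is
\[
\Bigl\lceil\frac B{\lfloor m/5\rfloor}\Bigr\rceil\le3+\frac{10}{\nu T^2\sqrt K}.
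\]
We let each phase last $\ell=\lfloor Td/M\rfloor$ rounds. This is enough for
\[
T=\lceil C\max\{1,(\nu^2d^2\kappa)^{-1/4}\}\rceil,\qquad K=\lfloor c_1\kappa/T^2\rfloor .
\]

It remains to check that $\xi$ stays hidden. Consider a query with $\xi=0$. The gradients of the radial factors are multiples of the query point and reveal nothing. Since $\mu'(0)=0$, neither $\Theta$ nor $U_p^2$ reveals a new coordinate. The term $U_p^0$ reveals only $I_p$. The term $U_p^1$ can reveal only $\xi$, and only if a coordinate of $I_p$ is already known.

In phase $j$, the local costs contain $U_p^0$ only for $p\le j$, and $U_p^1$ only for $p>j$. So it suffices to show that $I_p$ is unknown before phase $p$. Path $p+M$ is untouched before phase $p$, so its head is unknown. Before phase $p$, path $p$ is entered only through its head, and not before phase $p-M$. At most $M\ell\le Td$ rounds pass from then until phase $p$ begins, so its tail is unknown by $(*)$.

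Thus $\xi$ stays unknown for $(K-M)\ell\ge c\,d\kappa/T$ rounds. If our choice gives $K<2M$, then $\kappa/T\le C\sqrt\kappa$, and the fixed instance of Step 2 suffices. The larger of $c\,d\kappa/T$ and $c\,d\sqrt\kappa$ is $c\,\tau(d)$, which completes the proof.
\end{proof}

Theorems \ref{th:open}(a) and \ref{th:low} match up to constants on every graph whose width is comparable to its diameter. On the network of Theorem \ref{th:link}(b), they are complemented by Theorem \ref{th:open}(b), whose rate is then optimal up to logarithmic factors. Table \ref{tab} summarizes the comparison.

\begin{table}[ht]
\centering\small
\caption{Rounds per constant-factor reduction of the error. In the last two rows, $d$ is the order of the width and the diameter, and each entry is capped at $d\kappa$.}\label{tab}
\begin{tabular}{llll}
\toprule
Study & What changes & Local costs & Rounds\\
\midrule
Scaman et al.\ (2017) & nothing & strongly convex & $\Theta(\sqrt{\chi\kappa})$\\
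Ye et al.\ (2023) & nothing & sum convex & $O(\sqrt{\chi\kappa}\log\kappa)$\\
Kovalev et al.\ (2021) & links, arbitrarily & strongly convex & $\Theta(\chi\sqrt\kappa)$\\
Theorem \ref{th:link} & links, speed $\lambda$ & strongly convex & $\Theta((\sqrt\chi+\chi\lambda^{1/3})\sqrt\kappa)$\\
Theorems \ref{th:open}, \ref{th:low} & agents, rate $\nu$ & convex & $\Theta(d\sqrt\kappa+d\kappa(\nu d)^{1/3})$\\
Theorems \ref{th:open}, \ref{th:low} & agents, rate $\nu$ & sum convex & $\Theta(d\sqrt\kappa+d\kappa^{5/4}(\nu d)^{1/2})$\\
\bottomrule
\end{tabular}
\end{table}

\section{Examples}\label{sec:ex}

Consider a complete graph in which five agents are replaced per round, so that $\nu=5/N$. With $\delta=0$, Theorems \ref{th:open} and \ref{th:low} give the following orders for the optimal time to halve the error.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Number of agents & $\kappa^{3/2}$ & $\kappa$ & $\kappa^{1/2}$ & constant\\
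\midrule
Convex local costs & $\kappa^{1/2}$ & $\kappa^{2/3}$ & $\kappa^{5/6}$ & $\kappa$\\
Sum convexity & $\kappa^{1/2}$ & $\kappa^{3/4}$ & $\kappa$ & $\kappa$\\
\bottomrule
\end{tabular}
\end{center}
Sum convexity is free in a large network, but it costs a factor $\kappa^{1/6}$ when $N$ is of order $\sqrt\kappa$. These limits apply in particular to explicit discretizations of proportional-integral heavy-ball dynamics, whatever their gains.

Next, consider a single agent who evaluates one gradient of the current cost $F_t$ per step, and suppose that each difference $F_{t+1}-F_t$ is $\nu L$-smooth. The proof of Theorem \ref{th:open}(a) applies with $H=1$, taking for $G$ the first cost of the window. Conversely, the averages in Theorem \ref{th:low}, for a large complete graph with turnover rate about $\nu/2$, form such a sequence. Hence, for a fixed minimizer, the optimal halving time of zero-respecting methods without access to outdated costs is
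\[
\Theta\bigl(\min\{\kappa,\ \sqrt\kappa+\kappa^{5/4}\nu^{1/2}\}\bigr).
\]

\section{Conclusion}\label{sec:con}

We have determined the optimal convergence rate of distributed optimization as a function of how fast the links or the agents change. Full acceleration persists up to $\lambda=\Theta(\chi^{-3/2})$ for links and up to $\nu d=\Theta(\kappa^{-3/2})$ for agents. Beyond these thresholds it decays polynomially, and it decays faster when only the sum of the costs is convex. In every regime, the optimal order is attained by restarting Nesterov's iteration after a window of suitable length.

The results have some limits. The optimization lower bounds are proved for zero-respecting algorithms only. Theorem \ref{th:low} bounds the time to halve the error, not the asymptotic rate. We do not claim that the drift term $\tau\delta/\alpha$, or the logarithmic overhead of the gossip version, is optimal.

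\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}\small
\item Arjevani, Y., and Shamir, O. (2015). Communication complexity of distributed convex learning and optimization. \emph{NeurIPS}.
\item Carmon, Y., Duchi, J. C., Hinder, O., and Sidford, A. (2020). Lower bounds for finding stationary points I. \emph{Mathematical Programming}, 184.
\item Guille-Escuret, C., Ibrahim, A., Goujaud, B., and Mitliagkas, I. (2022). Gradient descent is optimal under lower restricted secant inequality and upper error bound. \emph{NeurIPS}.
\item Hendrickx, J. M., and Rabbat, M. G. (2020). Stability of decentralized gradient descent in open multi-agent systems. \emph{IEEE CDC}.
\item Heo, J., Shim, H., and Lee, J. G. (2026). Toward a decentralized design framework for discrete-time distributed algorithms via their emergent dynamics. arXiv:2610.29656.
\item Hsieh, Y.-G., Iutzeler, F., Malick, J., and Mertikopoulos, P. (2021). Optimization in open networks via dual averaging. \emph{IEEE CDC}.
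\item Kovalev, D., Salim, A., and Richt\'arik, P. (2020). Optimal and practical algorithms for smooth and strongly convex decentralized optimization. \emph{NeurIPS}.
\item Kovalev, D., Gasanov, E., Gasnikov, A., and Richt\'arik, P. (2021). Lower bounds and optimal algorithms for smooth and strongly convex decentralized optimization over time-varying networks. \emph{NeurIPS}.
\item Lee, S., and Shim, H. (2021). Blended dynamics approach to distributed optimization: Sum convexity and convergence rate. arXiv:2102.12647.
\item Madden, L., Becker, S., and Dall'Anese, E. (2021). Bounds for the tracking error of first-order online optimization methods. \emph{Journal of Optimization Theory and Applications}, 189.
\item Metelev, D., Rogozin, A., Kovalev, D., and Gasnikov, A. (2023). Is consensus acceleration possible in decentralized optimization over slowly time-varying networks? \emph{ICML}.
\item Metelev, D., Beznosikov, A., Rogozin, A., Gasnikov, A., and Proskurnikov, A. (2024). Decentralized optimization over slowly time-varying graphs: Algorithms and lower bounds. \emph{Computational Management Science}, 21.
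\item Monnoyer de Galland, C., and Hendrickx, J. M. (2023). Fundamental performance limitations for average consensus in open multi-agent systems. \emph{IEEE Transactions on Automatic Control}, 68.
\item Nesterov, Y. (2004). \emph{Introductory Lectures on Convex Optimization}. Kluwer.
\item Rogozin, A., Uribe, C. A., Gasnikov, A., Malkovsky, N., and Nedi\'c, A. (2020). Optimal distributed convex optimization on slowly time-varying graphs. \emph{IEEE Transactions on Control of Network Systems}, 7.
\item Scaman, K., Bach, F., Bubeck, S., Lee, Y. T., and Massouli\'e, L. (2017). Optimal algorithms for smooth and strongly convex distributed optimization in networks. \emph{ICML}.
\item Tseng, P. (2008). On accelerated proximal gradient methods for convex-concave optimization. Manuscript.
\item Ye, H., Luo, L., Zhou, Z., and Zhang, T. (2023). Multi-consensus decentralized accelerated gradient descent. \emph{Journal of Machine Learning Research}, 24.
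\end{list}

\end{document}
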